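# Magidor families contain $\lambda^+$ almost disjoint sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti, Hayut and Shelah proved in ZFC that no uniform filter on $\lambda$ contains a colour-omitting set for every colouring of the bounded countable subsets of $\lambda$. We prove that every subfamily of $[\lambda]^\lambda$ with this property contains $\lambda^+$ pairwise almost disjoint sets, even if only sets of order type $\omega$ are coloured. This excludes not only filters, but also linked families, unions of $\lambda$ linked families, and the positive sets of $\lambda^+$-saturated uniform ideals. If Magidor cardinals are consistent, the bound $\lambda^+$ cannot be raised to $\lambda^{++}$ or to $2^\lambda$. The method also strengthens Tryba's theorem that $\aleph_\omega$ carries no Jónsson filter.

## 1. Introduction

We work in ZFC. Throughout, $\lambda$ is an uncountable cardinal. For $A\subseteq\lambda$, let $[A]^{\aleph_0\text{-bd}}$ be the set of countably infinite subsets of $A$ that are bounded in $\lambda$. Let $[A]^{\omega\text{-bd}}$ consist of those of order type $\omega$.

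A set is *small* if its size is less than $\lambda$. We write $X\subseteq^*Y$ if $X\setminus Y$ is small. Two sets are *almost disjoint* if their intersection is small.

**Definition.** A family $\mathcal F\subseteq[\lambda]^\lambda$ is *Magidor* if for every $c:[\lambda]^{\aleph_0\text{-bd}}\to\lambda$ there is $A\in\mathcal F$ with $c''[A]^{\aleph_0\text{-bd}}\ne\lambda$. We define *$\omega$-Magidor* and *Jónsson* families in the same way, using $[\,\cdot\,]^{\omega\text{-bd}}$ and $[\,\cdot\,]^{<\omega}$ respectively.

No closure properties of $\mathcal F$ are assumed. Every Magidor family is $\omega$-Magidor. The cardinal $\lambda$ is Magidor (respectively Jónsson) if $[\lambda]^\lambda$ is such a family.

### Previous results

By a theorem of Erdős and Hajnal [EH], a Magidor cardinal has cofinality $\omega$. Magidor observed that $\lambda$ is Magidor if there is a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$. The basic theory is due to Garti and Hayut [GH1]. The result we improve is the following.

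**Theorem (Garti–Hayut–Shelah [GHS]).** No uniform filter is a Magidor family.

Its proof is modelled on work of Tryba [T]. He showed that there are many Jónsson cardinals below the first cardinal carrying a Jónsson filter, and that $\aleph_\omega$ carries no such filter.

Later work has studied the number of omitted colours [GH2, G] and the choiceless setting, where Ben-Neria and Garti [BG] force a Magidor filter on a singular cardinal. To my knowledge, the theorem of [GHS] has remained the strongest ZFC restriction of its kind.

### New results

The theorem of [GHS] says that a Magidor family has finitely many members with small intersection. We obtain $\lambda^+$ members, any two of which have small intersection.

**Theorem A.** Let $\mathcal F\subseteq[\lambda]^\lambda$ be $\omega$-Magidor.

1. There are $A_i\in\mathcal F$ and $U_i\subseteq\lambda$, for $i<\lambda^+$, such that
$$U_i\subseteq^*U_j\quad(i<j),\qquad A_i\subseteq^*U_{i+1}\setminus U_i .$$
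In particular, the $\lambda^+$ sets $A_i$ are pairwise almost disjoint.
2. For every sufficiently large regular $\mu<\lambda$, there are $\mu^+$ members of $\mathcal F$ that are pairwise disjoint outside a single set of size at most $\mu$.
3. If $\mathcal F$ is Magidor and $2^\lambda=\lambda^+$, then the almost disjoint family in (1) can itself be chosen to be Magidor.

Call a subfamily of $[\lambda]^\lambda$ *linked* if any two of its members meet in a set of size $\lambda$. A proper ideal $I$ on $\lambda$ is *uniform* if it contains all small sets. Write $I^+=\mathcal P(\lambda)\setminus I$. No completeness or normality of $I$ is assumed.

**Corollary B.** In each of the following cases there is a single colouring $c:[\lambda]^{\omega\text{-bd}}\to\lambda$ such that $c''[A]^{\omega\text{-bd}}=\lambda$ for all $A\in\mathcal F$.

- (a) $\mathcal F$ is a union of at most $\lambda$ linked families.
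- (b) $\mathcal F=I^+$, where $I$ is uniform and $\mathcal P(\lambda)/I$ has no strictly increasing chain of length $\lambda^+$. This covers every $\lambda^+$-saturated uniform ideal.
- (c) $\mathcal F=I^+$, where $I$ is uniform and there are no $\lambda$ pairwise disjoint $I$-positive sets.

The theorem of [GHS] follows from (a) applied to one filter.

**Theorem C.** Let $\lambda$ be a limit cardinal that is not a limit of Jónsson cardinals, for example $\aleph_\omega$. Then (1) and (2) of Theorem A hold for every Jónsson family on $\lambda$.

The next proposition shows that Theorem A(1) is sharp.

**Proposition D.** Let $\lambda$ be a Magidor cardinal.

- (a) There is a Magidor family on $\lambda$ in which no two members have bounded intersection.
- (b) In some forcing extension, $\lambda$ is Magidor and $2^\lambda=\lambda^+$.
- (c) There are forcing extensions with $2^\lambda$ arbitrarily large in which some Magidor family on $\lambda$ has size $\lambda^+$.

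In the model of (b), the Magidor family $[\lambda]^\lambda$ is a union of $\lambda^+$ uniform filters. It is also the set of positive sets of a $\lambda^{++}$-saturated ideal. So Corollary B(a) and (b) are sharp as well.

### Method

We consider functions $\lambda\to\lambda$ with small fibres, called ranks. A suitable colour-omitting set $A$ allows us to lower a given rank strictly at almost every point of $A$. We iterate this $\lambda^+$ times. At stationarily many stages we also arrange that the earlier ranks have already stabilised on the new set. Fodor's lemma then gives almost disjointness.

Decreasing sequences of functions with small fibres, and their compression by order types, appear in [GHS], following [T]. Our use of approachability follows the standard construction of good points in pcf theory.

## 2. Colourings of sets of order type $\omega$

An ordinal is *indecomposable* if it has the form $\omega^\beta$ with $\beta>0$. These are the infinite ordinals closed under addition, and they include all infinite cardinals. We use the standard fact that a set of indecomposable order type is not the union of two sets of smaller order type.

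A set $B$ of ordinals is *full at $\alpha$* if $\operatorname{otp}(B\cap\alpha)=\alpha$.

**Lemma 2.1.** Let $\mu$ be an uncountable cardinal and let $B$ be full at $\alpha\ge\mu$. Let $N$ be countable and $\gamma<\mu$. Then $B\setminus N$ is full at some indecomposable $\eta$ of cofinality $\omega$ with $\gamma<\eta\le\alpha$.

*Proof.* Let $\rho$ be the largest indecomposable ordinal $\le\alpha$, so $\rho\ge\mu$. Write $\alpha=\rho\cdot k+\tau$ with $1\le k<\omega$ and $\tau<\rho$. If $\sigma=\operatorname{otp}(B\cap\rho)$ were less than $\rho$, then
$$\operatorname{otp}(B\cap\alpha)\le\sigma+\rho\cdot(k-1)+\tau<\rho\cdot k\le\alpha .$$
So $B$ is full at $\rho$. Since $\rho$ is uncountable and indecomposable, $B\setminus N$ is also full at $\rho$. If $\operatorname{cf}\rho=\omega$, take $\eta=\rho$.

Otherwise let $b:\rho\to(B\setminus N)\cap\rho$ be the increasing enumeration. Put $\eta_0=\gamma+1$ and $\eta_{n+1}=b(\eta_n+\eta_n)$. Then $\eta=\sup_n\eta_n<\rho$ has cofinality $\omega$, and is closed under addition and under $b$. Hence it is as required. ∎

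The next lemma adapts the Galvin–Prikry proof [GP] of the Erdős–Hajnal theorem. We need a version that respects an arbitrary second well-ordering.

**Lemma 2.2.** Let $\eta$ be indecomposable of cofinality $\omega$. Let $K_\eta$ be the set of cofinal subsets of $\eta$ of order type $\omega$. There is $e_\eta:K_\eta\to\eta$ with the following property. For every $B\subseteq\eta$ of order type $\eta$, every injection $p:B\to\mathrm{Ord}$ and every $\gamma<\eta$, there is $y\in K_\eta$ such that $y\subseteq B$, $p{\restriction}y$ is increasing, and $e_\eta(y)=\gamma$.

*Proof.* Choose a representative from each class of $K_\eta$ modulo finite difference, and let $y^*$ be the representative of $y$. Put $h(y)=\max(y^*\setminus y)$, with $\max\emptyset=0$. For $B$ and $p$ as in the statement, let
$$H(B,p)=\{h(y):y\in K_\eta,\ y\subseteq B,\ p{\restriction}y\text{ is increasing}\}.$$

We claim that there is $D\subseteq\eta$ of type $\eta$ such that $D\subseteq H(B,p)$ for all $B\subseteq D$ of type $\eta$ and all injections $p:B\to\mathrm{Ord}$.

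Suppose not. Fix a sequence $\langle\eta_n:n<\omega\rangle$ cofinal in $\eta$, and let $D_0=\eta$. Given $D_n$ of type $\eta$, choose $B_n\subseteq D_n$ of type $\eta$, an injection $p_n:B_n\to\mathrm{Ord}$, and $a_n\in D_n\setminus H(B_n,p_n)$. Let
$$D_{n+1}=\{\xi\in B_n:\xi>\max(a_n,\eta_n)\},$$
which again has type $\eta$. The sequence $\langle a_n\rangle$ is increasing and cofinal in $\eta$, and $a_m\in B_n$ whenever $m>n$.

Every injective $\omega$-sequence of ordinals has an increasing subsequence. We can therefore choose infinite sets $\omega=W_0\supseteq W_1\supseteq\cdots$ such that, with $n_k=\min W_k$, we have $n_k\notin W_{k+1}$ and the map $m\mapsto p_{n_k}(a_m)$ is increasing on $W_{k+1}$.

Let $y=\{a_{n_k}:k<\omega\}\in K_\eta$. Choose $k$ such that $y$ and $y^*$ differ only below $a_{n_k}$, and put $z=\{a_{n_l}:l>k\}$. Then $z^*=y^*$, so $h(z)=a_{n_k}$. Also $z\subseteq B_{n_k}$, and $p_{n_k}{\restriction}z$ is increasing. Hence $a_{n_k}\in H(B_{n_k},p_{n_k})$. This contradiction proves the claim.

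Let $\pi:\eta\to D$ be the increasing enumeration. Define $e_\eta(y)=\pi^{-1}(h(\pi''y))$ if $h(\pi''y)\in D$, and $e_\eta(y)=0$ otherwise. Given $B,p,\gamma$, the claim gives $\pi(\gamma)\in H(\pi''B,p\circ\pi^{-1})$. The preimage under $\pi$ of a witness is the required $y$. ∎

Define $e:[\lambda]^{\omega\text{-bd}}\to\lambda$ by $e(y)=e_{\sup y}(y)$ if $\sup y$ is indecomposable, and $e(y)=0$ otherwise.

**Corollary 2.3.** Let $\mu$ be an uncountable cardinal and let $B\subseteq\lambda$ be full at $\alpha$, where $\mu\le\alpha\le\lambda$. If $\alpha=\lambda$, assume that $\operatorname{cf}\lambda>\omega$. Then for every countable $N$, every injection $p:B\to\mathrm{Ord}$ and every $\gamma<\mu$, there is $y\in[B\setminus N]^{\omega\text{-bd}}$ such that $p{\restriction}y$ is increasing and $e(y)=\gamma$.

*Proof.* Take $\eta$ from Lemma 2.1. The hypotheses ensure that $\eta<\lambda$. Apply Lemma 2.2 to $(B\setminus N)\cap\eta$. ∎

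We next combine countably many colourings without increasing the order type. For $A\in[\lambda]^\lambda$, let $A^-$ be $A$ with its first $\omega$ elements removed.

**Lemma 2.4.** Given $c_n:[\lambda]^{\omega\text{-bd}}\to\lambda$ for $n<\omega$, there is $c:[\lambda]^{\omega\text{-bd}}\to\lambda$ such that
$$c_n''[A^-]^{\omega\text{-bd}}\subseteq c''[A]^{\omega\text{-bd}}\qquad\text{for all }n<\omega\text{ and }A\in[\lambda]^\lambda .$$

*Proof.* Choose representatives $x^*$ modulo finite difference in $[\lambda]^{\omega\text{-bd}}$. Put $\iota(x)=|x\setminus x^*|-|x^*\setminus x|\in\mathbb Z$. Adding a point below $\min x$ increases $\iota(x)$ by one.

Fix $q:\mathbb Z\to\omega\times\mathbb Z$ that takes each value at arbitrarily large integers. If $q(\iota(x))=(n,t)$ and $t\le\iota(x)$, let $c(x)=c_n(x')$, where $x'$ is $x$ without its first $\iota(x)-t$ elements. Otherwise let $c(x)=0$.

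Given $n$ and $y\in[A^-]^{\omega\text{-bd}}$, choose $s\ge\iota(y)$ with $q(s)=(n,\iota(y))$. Form $x$ by adding $s-\iota(y)$ points of $A\setminus A^-$ to $y$. Then $\iota(x)=s$ and $c(x)=c_n(y)$. ∎

For $g:\lambda\to\lambda$, call $A$ *$(g,\mu)$-thin* if
$$\operatorname{otp}\big(g''(A\cap\zeta)\cap\alpha\big)<\alpha\qquad\text{whenever }\zeta<\lambda\text{ and }\mu\le\alpha<\lambda .$$
This property persists when $\mu$ increases. The following reduction to a fixed threshold is in the spirit of Kleinberg [K].

**Proposition 2.5.** Let $\mathcal F\subseteq[\lambda]^\lambda$ be $\omega$-Magidor. Then $\operatorname{cf}\lambda=\omega$. Moreover, every sufficiently large cardinal $\mu<\lambda$ has the following property: for all $g_0,g_1:\lambda\to\lambda$, some $A\in\mathcal F$ is both $(g_0,\mu)$-thin and $(g_1,\mu)$-thin.

*Proof.* If $\operatorname{cf}\lambda>\omega$, then Corollary 2.3 with $\mu=\alpha=\lambda$ shows that $e$ takes all colours on every member of $[\lambda]^\lambda$. So $\operatorname{cf}\lambda=\omega$. Fix uncountable regular cardinals $\mu_0<\mu_1<\cdots$ with supremum $\lambda$.

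For $g:\lambda\to\lambda$ and $x\in[\lambda]^{\omega\text{-bd}}$, put $c_g(x)=e(g''x)$ if $g''x\in[\lambda]^{\omega\text{-bd}}$, and $c_g(x)=0$ otherwise. We show that for $A\in[\lambda]^\lambda$,
$$A\text{ is not }(g,\mu_n)\text{-thin}\quad\Longrightarrow\quad\mu_n\subseteq c_g''[A^-]^{\omega\text{-bd}}.\tag{$*$}$$

Suppose that $B=g''(A\cap\zeta)$ is full at $\alpha$, where $\zeta<\lambda$ and $\mu_n\le\alpha<\lambda$. Put $N=g''(A\setminus A^-)$. For $b\in B$, let $p(b)$ be the least $\xi\in A\cap\zeta$ with $g(\xi)=b$. Given $\gamma<\mu_n$, take $y$ from Corollary 2.3. Then $x=p''y$ is a subset of $A^-\cap\zeta$ of order type $\omega$, and $c_g(x)=e(y)=\gamma$. This proves $(*)$.

It suffices to show that some $\mu_n$ has the stated property. If none does, choose a counterexample pair $g^n_0,g^n_1$ for each $n$. Apply Lemma 2.4 to the countably many colourings $c_{g^n_i}$. By $(*)$, for every $n$ the resulting colouring takes all colours below $\mu_n$ on every $A\in\mathcal F$. This contradicts the hypothesis on $\mathcal F$. ∎

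## 3. Lowering ranks

In Sections 3 and 4, $\mu$ denotes an uncountable regular cardinal below $\lambda$.

A *$\mu$-rank* is a function $r:\lambda\to\lambda$ such that
$$|r^{-1}\{\beta\}|\le\max(|\beta|,\mu)\qquad\text{for all }\beta<\lambda .$$
The same bound then holds for the set $\{\xi:r(\xi)\le\beta\}$, which is therefore small. The identity is a $\mu$-rank.

We write $r\le s$ for the pointwise order, and $r\le^*s$ if the inequality holds outside a small set. "Almost all" means all outside a small set.

**Lemma 3.1.**

- (a) The pointwise minimum of a nonempty set of at most $\mu$ many $\mu$-ranks is a $\mu$-rank.
- (b) For any $\mu$-ranks $t_i$, $i<\lambda$, there is a $\mu$-rank $s$ with $s\le^*t_i$ for all $i$.

*Proof.* (a) Each fibre of the minimum is contained in the union of the corresponding fibres.

(b) Put $s(\xi)=\min_{i<\lambda}\max(i,t_i(\xi))$. Then
$$s^{-1}\{\beta\}\subseteq\bigcup_{i\le\beta}\{\xi:t_i(\xi)\le\beta\},$$
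so $s$ is a $\mu$-rank. Also $s(\xi)\le t_i(\xi)$ outside the small set where $t_i(\xi)<i$. ∎

**Lemma 3.2.** Let $r$ be a $\mu$-rank and let $A=\bigcup_{n<\omega}A^n\subseteq\lambda$. Suppose that
$$\operatorname{otp}(r''A^n\cap r(\xi))<r(\xi)\qquad\text{whenever }\xi\in A^n\text{ and }r(\xi)\ge\mu .$$
Then there is a $\mu$-rank $r'\le r$ such that $r'(\xi)<r(\xi)$ whenever $\xi\in A$ and $r(\xi)\ge\mu$.

*Proof.* For each $\beta\in[\mu,\lambda)$ fix an injection $w_\beta:r^{-1}\{\beta\}\to\beta$. Let $X=\{\xi\in A:r(\xi)\ge\mu\}$. For $\xi\in X$, let $n(\xi)$ be the least $n$ with $\xi\in A^n$, and put
$$v(\xi)=\operatorname{otp}\big(r''A^{n(\xi)}\cap r(\xi)\big),\qquad w(\xi)=w_{r(\xi)}(\xi).$$
Both ordinals are less than $r(\xi)$. Define $r'=\max(v,w)$ on $X$, and $r'=r$ elsewhere.

It remains to check that $r'$ is a $\mu$-rank. The pair $(n(\xi),v(\xi))$ determines $r(\xi)$, as the $v(\xi)$-th element of $r''A^{n(\xi)}$. Then $w(\xi)$ determines $\xi$. So $\{\xi\in X:r'(\xi)=\beta\}$ injects into $\omega\times(\beta+1)\times(\beta+1)$. The rest of the fibre of $r'$ over $\beta$ is contained in $r^{-1}\{\beta\}$. ∎

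**Definition 3.3.** A family $\mathcal F\subseteq[\lambda]^\lambda$ is *$\mu$-lowering* if, for every $\mu$-rank $r$ and every $g:\lambda\to\mu$, there are $A\in\mathcal F$ and a $\mu$-rank $r'\le r$ such that:

- (L1) $g''A$ is bounded in $\mu$;
- (L2) $r'(\xi)<r(\xi)$ whenever $\xi\in A$ and $r(\xi)\ge\mu$.

**Proposition 3.4.** An $\omega$-Magidor family is $\mu$-lowering for every sufficiently large regular $\mu<\lambda$.

*Proof.* Let $\mu$ be an uncountable regular cardinal with the property in Proposition 2.5, and let $\langle\mu_n:n<\omega\rangle$ be cofinal in $\lambda$. Given $r$ and $g$, choose $A$ in the family that is both $(r,\mu)$-thin and $(g,\mu)$-thin. Put $A^n=A\cap\mu_n$.

Each $g''A^n$ is a subset of $\mu$ of order type less than $\mu$. Since $\mu$ is regular and uncountable, (L1) follows. Lemma 3.2 gives $r'$ satisfying (L2). ∎

## 4. Extracting almost disjoint sets

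We begin with the simpler construction. Together with Proposition 3.4, it already implies the theorem of [GHS].

**Theorem 4.1.** A $\mu$-lowering family $\mathcal F$ has $\mu^+$ members that are pairwise disjoint outside a single set of size at most $\mu$.

*Proof.* We define a pointwise nonincreasing sequence of $\mu$-ranks $\langle r_\alpha:\alpha<\mu^+\rangle$. Start with the identity. At limit stages take the pointwise minimum, using Lemma 3.1(a). If $\operatorname{cf}\alpha\ne\mu$, put $r_{\alpha+1}=r_\alpha$.

Suppose $\operatorname{cf}\delta=\mu$. Fix an increasing sequence $\langle\delta_i:i<\mu\rangle$ cofinal in $\delta$. Let $g(\xi)$ be the least $i$ with $r_{\delta_i}(\xi)=r_\delta(\xi)$. Apply Definition 3.3 to $r_\delta$ and $g$, obtaining $B_\delta\in\mathcal F$ and $r_{\delta+1}$. By (L1), there is $f(\delta)<\delta$ such that $r_{f(\delta)}$ and $r_\delta$ agree on $B_\delta$.

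By Fodor's lemma, $f$ has a constant value $\alpha^*$ on a set $T$ of size $\mu^+$. Let $\beta<\delta$ be in $T$, and let $\xi\in B_\beta\cap B_\delta$. Since $\xi\in B_\delta$ and $\alpha^*<\beta<\delta$, we have
$$r_{\alpha^*}(\xi)=r_\beta(\xi)=r_{\beta+1}(\xi)=r_\delta(\xi).$$
Since $\xi\in B_\beta$, (L2) forces this common value to be less than $\mu$. Hence $B_\beta\cap B_\delta$ is contained in $\{\xi:r_{\alpha^*}(\xi)<\mu\}$, which has size at most $\mu$. In particular $B_\beta\ne B_\delta$. ∎

To reach $\lambda^+$, we let the ranks decrease only modulo small sets. We use Shelah's theorem that the approachability ideal contains stationary sets ([S, §1]; see also [E, Theorem 3.18]).

**Fact (Shelah).** Let $\mu$ and $\kappa$ be uncountable regular cardinals with $\mu^+<\kappa$. There are a stationary set $S\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\mu\}$ and a sequence $\langle a_\varepsilon:\varepsilon<\kappa\rangle$ of subsets of $\kappa$ with the following property. Every $\delta\in S$ has a cofinal subset $C_\delta$ of order type $\mu$ whose proper initial segments all belong to $\{a_\varepsilon:\varepsilon<\delta\}$.

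**Theorem 4.2.** Let $\langle\mathcal F_i:i<\lambda^+\rangle$ be $\mu$-lowering families, with $\mathcal F_j\subseteq\mathcal F_i$ for $i<j$. Then there are $A_i\in\mathcal F_i$ and a $\subseteq^*$-increasing sequence $\langle U_i:i<\lambda^+\rangle$ of subsets of $\lambda$ such that $A_i\subseteq^*U_{i+1}\setminus U_i$ for all $i$.

*Proof.* Fix $S$, $\langle a_\varepsilon\rangle$ and $\langle C_\delta\rangle$ from the Fact, with $\kappa=\lambda^+$. We construct $\mu$-ranks $r_\alpha$ for $\alpha<\lambda^+$, and sets $B_\delta\in\mathcal F_\delta$ for $\delta\in S$. If $a$ is a nonempty set of at most $\mu$ earlier stages, write $m_a$ for the pointwise minimum of $\{r_\beta:\beta\in a\}$. This is a $\mu$-rank.

*The construction.* At stage $\alpha$, use Lemma 3.1(b) to choose a $\mu$-rank $s_\alpha$ such that:

- (i) $s_\alpha\le^*r_\beta$ for all $\beta<\alpha$;
- (ii) $s_\alpha\le^*m_{a_\varepsilon}$ whenever $\varepsilon<\alpha$, $\emptyset\ne a_\varepsilon\subseteq\alpha$ and $|a_\varepsilon|\le\mu$.

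This is possible because there are at most $\lambda$ requirements. If $\alpha\notin S$, put $r_\alpha=s_\alpha$.

If $\alpha=\delta\in S$, enumerate $C_\delta$ increasingly as $\langle\delta_i:i<\mu\rangle$. Let $g_\delta(\xi)$ be the least $i$ with $r_{\delta_i}(\xi)=m_{C_\delta}(\xi)$. Apply Definition 3.3 to $s_\delta$ and $g_\delta$, obtaining $B_\delta\in\mathcal F_\delta$ and $r_\delta\le s_\delta$.

The sequence $\langle r_\alpha\rangle$ is $\le^*$-nonincreasing. The set where $s_\delta<\mu$ is small, so (i) and (L2) give
$$r_\delta<r_\beta\ \text{ at almost all points of }B_\delta\qquad(\beta<\delta\in S).\tag{4.1}$$

*Stabilisation.* We claim that for each $\delta\in S$ there is $f(\delta)<\delta$ such that
$$r_\beta=r_{f(\delta)}\ \text{ at almost all points of }B_\delta\qquad(f(\delta)\le\beta<\delta).\tag{4.2}$$

By (L1), choose $0<j<\mu$ with $g_\delta''B_\delta\subseteq j$. Put $a=\{\delta_i:i<j\}$. Then $m_a=m_{C_\delta}$ on $B_\delta$. There is $\varepsilon<\delta$ with $a=a_\varepsilon$. Let $f(\delta)=\max(\varepsilon+1,\delta_j)<\delta$. By (ii), $r_{f(\delta)}\le^*m_a$.

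Given $\beta\in[f(\delta),\delta)$, choose $\beta'\in C_\delta$ above $\beta$. At almost all points of $B_\delta$ we have
$$r_\beta\le r_{f(\delta)}\le m_a=m_{C_\delta}\le r_{\beta'}\le r_\beta .$$
This proves (4.2).

*Conclusion.* By Fodor's lemma, $f$ has a constant value $\alpha^*$ on an unbounded subset of $S$. Enumerate that subset increasingly as $\langle\tau_i:i<\lambda^+\rangle$, and put
$$U_i=\{\xi:r_{\tau_i}(\xi)<r_{\alpha^*}(\xi)\},\qquad A_i=B_{\tau_{i+1}}\in\mathcal F_{\tau_{i+1}}\subseteq\mathcal F_i .$$
The $U_i$ are $\subseteq^*$-increasing, because the ranks are $\le^*$-nonincreasing. Take $\delta=\tau_{i+1}$. By (4.1) with $\beta=\alpha^*$, we have $A_i\subseteq^*U_{i+1}$. By (4.2) with $\beta=\tau_i$, the set $A_i\cap U_i$ is small. ∎

**Proof of Theorem A(1) and (2).** By Proposition 2.5, $\operatorname{cf}\lambda=\omega$, so there are arbitrarily large regular $\mu<\lambda$. Combine Proposition 3.4 with Theorem 4.1, and with Theorem 4.2 for the constant sequence $\mathcal F_i=\mathcal F$. If $i<j$, then $A_i\subseteq^*U_j$ while $A_j\cap U_j$ is small. So $A_i\cap A_j$ is small. ∎

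**Proof of Corollary B.** Suppose that there is no such colouring. Then $\mathcal F$ is $\omega$-Magidor.

(a) A linked family contains at most one of the sets $A_i$ of Theorem A(1). So $\lambda$ linked families cannot cover $\mathcal F$.

(b) Each $A_i$ is $I$-positive, so the sets $U_i$ give a strictly increasing $\lambda^+$-chain in $\mathcal P(\lambda)/I$. The successive differences of any such chain form an antichain, so a $\lambda^+$-saturated ideal admits no such chain.

(c) Fix infinite cardinals $\mu_n<\lambda$ with supremum $\lambda$. Call $X$ *wide* if, for each $n$, it includes $\mu_n$ pairwise disjoint positive sets. By Theorem A(2) and uniformity, $\lambda$ is wide. If $Y\cup Z$ is wide, then $Y$ or $Z$ is wide, since a positive subset of $Y\cup Z$ meets one of them in a positive set.

Start with $X_0=\lambda$. Split the wide set $X_n$ into two pieces, each including $\mu_n$ pairwise disjoint positive sets. Let $X_{n+1}$ be a wide piece, and let $Y_n$ be the other piece. The $Y_n$ are pairwise disjoint. Together they include $\lambda$ pairwise disjoint positive sets, contrary to the hypothesis. ∎

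## 5. Almost disjoint Magidor subfamilies

The coding in the next proof is of the kind used in [GH1].

**Lemma 5.1.** Suppose $\operatorname{cf}\lambda=\omega$. If none of the families $\mathcal G_i\subseteq[\lambda]^\lambda$, $i<\lambda$, is Magidor, then their union is not Magidor.

*Proof.* Fix uncountable regular cardinals $\mu_0<\mu_1<\cdots$ with supremum $\lambda$. For each $i$, let $c_i:[\lambda]^{\aleph_0\text{-bd}}\to\lambda$ take all colours on every member of $\mathcal G_i$. Put
$$d_n(x)=\sup\{c_i(x):i<\mu_n,\ c_i(x)<\mu_{n+1}\}<\mu_{n+1}.$$

The set $Q=\omega\times{}^\omega([\omega_1]^{\aleph_0})$ has size $2^{\aleph_0}$. There is a map $\varphi:[\lambda]^{\omega\text{-bd}}\to Q$ that takes every value on the infinite subsets of each $y\in[\lambda]^{\omega\text{-bd}}$. To see this, take a maximal subfamily of $[\lambda]^{\omega\text{-bd}}$ with pairwise finite intersections. For each member $a$, list the $2^{\aleph_0}$ pairs $(b,q)\in[a]^{\aleph_0}\times Q$. Recursively, for each pair, assign the value $q$ to a previously unused infinite subset of $b$. Extend $\varphi$ arbitrarily. By maximality, $\varphi$ is as required.

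Now suppose that $x\in[\lambda]^{\aleph_0\text{-bd}}$ has order type $\beta+\omega$, with $\beta$ a limit ordinal. Let $u$ consist of its first $\beta$ elements, and write $\varphi(x\setminus u)=(n,\langle P_k:k<\omega\rangle)$. If every $P_k\subseteq\beta$, let $x_k$ consist of the elements of $u$ whose positions are in $P_k$, and put
$$c(x)=e(\{d_n(x_k):k<\omega\})$$
when this is defined. In all other cases put $c(x)=0$.

Let $A\in\mathcal G_i$ and $\gamma<\lambda$. Choose $n$ with $i,\gamma<\mu_n$. The values of $d_n$ on $[A]^{\aleph_0\text{-bd}}$ are unbounded in $\mu_{n+1}$. Since $\mu_{n+1}$ is regular and uncountable, there is $m$ such that $d_n''[A\cap\mu_m]^{\aleph_0}$ is full at $\mu_{n+1}$. By Corollary 2.3, there are $x_k\in[A\cap\mu_m]^{\aleph_0}$ with $e(\{d_n(x_k):k<\omega\})=\gamma$.

Let $u$ be the union of the $x_k$ together with the first $\omega$ elements of $A\setminus\mu_m$. Let $P_k$ be the set of positions of $x_k$ in $u$. Among the next $\omega$ elements of $A$, choose an infinite set $y$ with $\varphi(y)=(n,\langle P_k\rangle)$. Then $c(u\cup y)=\gamma$. So $c$ takes all colours on every member of $\bigcup_i\mathcal G_i$. ∎

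We also use the following result from [GHS] and [GH1]: if $\lambda$ is Magidor, then $\nu^{\aleph_0}<\lambda$ for every cardinal $\nu<\lambda$. Consequently,
$$\big|[\lambda]^{\aleph_0\text{-bd}}\big|=\lambda .\tag{5.1}$$

**Proof of Theorem A(3).** By (5.1) and $2^\lambda=\lambda^+$, we can list all colourings $[\lambda]^{\aleph_0\text{-bd}}\to\lambda$ as $\langle c_\alpha:\alpha<\lambda^+\rangle$. Let $\mathcal F_i$ consist of those $A\in\mathcal F$ on which every $c_\alpha$ with $\alpha<i$ omits a colour.

The family $\mathcal F\setminus\mathcal F_i$ is a union of at most $\lambda$ families that are not Magidor. By Lemma 5.1, $\mathcal F_i$ is therefore Magidor. With $\mu_n$ as above, Proposition 3.4 shows that each $\mathcal F_i$ is $\mu_n$-lowering for some $n$. One $n$ works for unboundedly many $i<\lambda^+$. Since the families decrease, it works for all $i$.

Theorem 4.2 now gives sets $A_i\in\mathcal F_i$ as in (1). Each $c_\alpha$ omits a colour on $A_{\alpha+1}$, so $\{A_i:i<\lambda^+\}$ is Magidor. ∎

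## 6. Jónsson families

**Proof of Theorem C.** Let $\mathcal F$ be a Jónsson family on $\lambda$. Fix an uncountable cardinal $\nu<\lambda$ such that no cardinal in $[\nu,\lambda)$ is Jónsson. For each ordinal $\alpha\in[\nu,\lambda)$, fix $d_\alpha:[\alpha]^{<\omega}\to\alpha$ such that $d_\alpha''[B]^{<\omega}=\alpha$ whenever $B\subseteq\alpha$ and $|B|=|\alpha|$.

We claim that every sufficiently large regular $\mu<\lambda$ has the following property. For all $r:\lambda\to\lambda$ and $g:\lambda\to\mu$, there is $A\in\mathcal F$ such that:

- (i) $|g''A|<\mu$;
- (ii) $|r''A\cap r(\xi)|<|r(\xi)|$ whenever $\xi\in A$ and $r(\xi)\ge\mu$.

Given the claim, Lemma 3.2 with $A^n=A$ shows that $\mathcal F$ is $\mu$-lowering for all such $\mu$. Theorems 4.1 and 4.2 then finish the proof.

Suppose that the claim fails. Then there is an unbounded set $Z\subseteq[\nu,\lambda)$ of regular cardinals $\mu$, each with a counterexample $r_\mu,g_\mu$. For $k<\omega$, define operations on $\lambda$ by
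$$F_k(\xi,\xi_1,\dots,\xi_k)=d_\mu(\{g_\mu(\xi_1),\dots,g_\mu(\xi_k)\}),$$
$$G_k(\xi,\xi_0,\dots,\xi_k)=d_{r_\mu(\xi_0)}(\{r_\mu(\xi_1),\dots,r_\mu(\xi_k)\}).$$
Here $\mu$ is the least element of $Z$ above $\xi$, and undefined values are set to $0$.

Let $A\in\mathcal F$ and $\gamma<\lambda$. Choose $\xi\in A$ with $\xi\ge\gamma$. The corresponding $\mu$ exceeds $\gamma$, and (i) or (ii) fails for $A,r_\mu,g_\mu$. If (i) fails, then $\gamma$ is a value of some $F_k$ at a tuple from $A$. If (ii) fails, it is a value of some $G_k$ at a tuple from $A$.

It remains to combine these operations into one colouring. Consider all pairs $(H,\sigma)$, where $H$ is one of the operations, of arity $l$ say, and $\sigma:l\to\omega$. List them as $\langle(H_n,\sigma_n):n<\omega\rangle$, each pair appearing infinitely often. For $\zeta_0<\dots<\zeta_{n-1}$, put
$$c(\{\zeta_0,\dots,\zeta_{n-1}\})=H_n(\zeta_{\sigma_n(0)},\zeta_{\sigma_n(1)},\dots)$$
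if the range of $\sigma_n$ is contained in $n$, and let the value be $0$ otherwise.

The set of entries of any tuple from $A$ can be enlarged to any greater finite size by adding larger elements of $A$. So every value of an operation on $A$ lies in $c''[A]^{<\omega}$. Thus $c''[A]^{<\omega}=\lambda$ for every $A\in\mathcal F$, a contradiction. ∎

## 7. Sharpness

We use the following result of Garti and Hayut [GH1]. If $\lambda$ is Magidor, then there is a regular cardinal $\theta$ (their $\alpha_M$) with $2^{\aleph_0}<\theta<\lambda$ and the following property: for every $d:[\lambda]^{\aleph_0\text{-bd}}\to\theta$, there is $A\in[\lambda]^\lambda$ such that $d''[A]^{\aleph_0\text{-bd}}$ is bounded in $\theta$. The chain condition argument in (c) is also theirs.

**Proof of Proposition D.** (a) Fix a cofinal set $R\subseteq\lambda$ of order type $\omega$. We show that $\{A\cup R:A\in[\lambda]^\lambda\}$ is Magidor. Given a colouring $c$, put
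$$d(x)=\sup\big(\{c(x\cup s):s\in[R]^{<\omega}\}\cap\theta\big)<\theta .$$
Choose $A\in[\lambda]^\lambda$ on which $d$ is bounded in $\theta$. Every member of $[A\cup R]^{\aleph_0\text{-bd}}$ has the form $x\cup s$, with $x\in[A]^{\aleph_0\text{-bd}}$ and $s\subseteq R$ finite. So on $A\cup R$, the colouring $c$ omits all sufficiently large colours below $\theta$.

(b) Force with $\mathrm{Col}(\lambda^+,2^\lambda)$. This makes $2^\lambda=\lambda^+$ and adds no $\lambda$-sequences of ground model sets. By (5.1), it adds no new colourings. So $\lambda$ remains Magidor.

(c) Work in the model of (b), and take $\theta$ as above in that model. Let $\mathcal F=[\lambda]^\lambda$, a family of size $\lambda^+$. For any cardinal $\chi>\lambda^+$, force with $\mathrm{Add}(\omega_1,\chi)$. This forcing is countably closed and has the $(2^{\aleph_0})^+$-chain condition. It therefore preserves $[\lambda]^{\aleph_0\text{-bd}}$ and all cardinals $\ge\theta$, and it makes $2^\lambda\ge\chi$.

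Let $\dot c$ be a name for a colouring. Put
$$d(x)=\sup\{\gamma<\theta:\text{some condition forces }\dot c(\check x)=\check\gamma\}.$$
By the chain condition, $d(x)<\theta$. Choose $A\in\mathcal F$ and $\beta<\theta$ with $d''[A]^{\aleph_0\text{-bd}}\subseteq\beta$. Then it is forced that $\dot c$ omits the colour $\beta$ on $A$. So $\mathcal F$ remains a Magidor family of size $\lambda^+$. ∎

In these models $\lambda^{\aleph_0}=\lambda^+$. We leave open whether every Magidor family contains $\lambda^{\aleph_0}$ pairwise almost disjoint sets when $\lambda^{\aleph_0}>\lambda^+$.

## References

[BG] O. Ben-Neria and S. Garti, *Jónsson and Magidor filters*, arXiv:2503.13744.

[E] T. Eisworth, *Successors of singular cardinals*, in Handbook of Set Theory, Springer, 2010, 1229–1350.

[EH] P. Erdős and A. Hajnal, *On a problem of B. Jónsson*, Bull. Acad. Polon. Sci. 14 (1966), 19–23.

[G] S. Garti, *Jónsson cardinals, Magidor cardinals, and the number of omitted colors*, arXiv:2610.34189.

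[GH1] S. Garti and Y. Hayut, *Magidor cardinals*, J. Math. Soc. Japan 70 (2018), 1–23.

[GH2] S. Garti and Y. Hayut, *The first omitting cardinal for Magidority*, arXiv:1801.00239.

[GHS] S. Garti, Y. Hayut and S. Shelah, *On the verge of inconsistency: Magidor cardinals and Magidor filters*, Israel J. Math. 220 (2017), 89–102; arXiv:1601.07745.

[GP] F. Galvin and K. Prikry, *Infinitary Jonsson algebras and partition relations*, Algebra Universalis 6 (1976), 367–376.

[K] E. M. Kleinberg, *Rowbottom cardinals and Jonsson cardinals are almost the same*, J. Symbolic Logic 38 (1973), 423–427.

[S] S. Shelah, *Advances in cardinal arithmetic*, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355–383; arXiv:0708.1979.

[T] J. Tryba, *No Jónsson filters over $\aleph_\omega$*, J. Symbolic Logic 52 (1987), 51–53.
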